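\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\Uch{U^{\mathrm{ch}}}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Superconformal structures by counting charges]{Superconformal structures on generalized\\ Calabi-Yau metric manifolds by counting charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heluani and Zabzine that the twisted chiral de Rham complex of a generalized Calabi-Yau metric manifold contains two commuting $N=2$ superconformal algebras. The flux and the dilaton are arbitrary, and the explicit generators are recovered. We show that a $U(1)$ current in this sheaf generates an $N=2$ algebra as soon as its superpartner has only the charges $1$ and $-1$. For the two currents in question this condition follows directly from integrability and the closedness of the pure spinors. No operator product of two composite fields has to be expanded, except that of two free fermion currents.
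\end{abstract}
\maketitle

\section{Introduction}
On a complex manifold the de Rham differential has only two components, and the identities $\partial^2=\overline{\partial}{}^2=0$ are found by sorting $d^2=0$ by bidegree. In this article we apply the same reasoning to the supersymmetry generator of the chiral de Rham complex. The outcome is a short proof of the main theorem of Heluani and Zabzine in \cite{HZ2}.

The chiral de Rham complex of a manifold $M$ was introduced in \cite{MSV}. A Courant algebroid $E$ determines a twisted version $\Uch(E)$, which carries an odd derivation $S$ whose square is the translation operator $T$ \cite{He1}. According to \cite[Thm.~2]{HZ2}, if $M$ is a generalized Calabi-Yau metric manifold, then two explicit sections $J^\pm$ of $\Uch(E)$ generate commuting $N=2$ algebras of central charge $\frac32\dim M$. Ordinary Calabi-Yau manifolds had been treated in \cite{He1}. We prove the full statement as Theorem \ref{thm:main}, including the formula for the superconformal vectors $H^\pm$.

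The original proof first derives trace identities from modular classes, Poisson structures and bihermitian geometry. It then expands the $\Lambda$-brackets of $J^+$ and $J^-$ with the Wick formula. The remaining relations are deduced by applying twice the $N=2$ theorem for generalized Calabi-Yau manifolds \cite{HZ1}, which rests on a separate computation. The most direct later treatment that we know is due to \'Alvarez-C\'onsul, De Arriba de La Hera and Garcia-Fernandez \cite{ADG}. They construct an $N=2$ algebra in the wider setting of the Hull-Strominger system, using special holomorphic frames and long bracket calculations carried out in their appendices.

The present proof needs neither the theorem of \cite{HZ1} nor these calculations. It is based on Proposition \ref{prop:criterion}: if a current $j$ has constant level and $Sj$ has only the charges $\pm1$ under $j_{(0)}$, then all the $N=2$ relations follow once $S^2=T$ is sorted by charge. For $j^\pm=-iJ^\pm$ the hypothesis is read off from the local formula
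\[
Sj^\pm=-j^\pm_{(0)}K+Tw^\pm ,
\]
where $K$ is an element of Kac-Todorov type and $w^\pm$ is a section of $E$. Integrability restricts the charges of $K$, and Cartan's formula applied to the closed pure spinors restricts those of $w^\pm$. We take from the literature only the existence and local form of $\Uch(E)$, the general rules of vertex algebras, and the basic facts on generalized K\"ahler structures recalled in section \ref{sec:geometry}.

Several ideas used here are old. That an $N=1$ supercurrent with charges $\pm1$ leads to $N=2$ supersymmetry goes back to Banks, Dixon, Friedan and Martinec \cite{BDFM}. Reduced lists of $N=2$ relations were given by Getzler \cite[Lem.~3.2]{Ge} and Figueroa-O'Farrill \cite{Fi}, and recently in \cite{CSY}. These criteria take the operator products of the supercurrents as input. In $\Uch(E)$ those are the hard ones to compute, and Proposition \ref{prop:criterion} derives them instead. The separation of currents from free fermions is taken from \cite{KT,GS}. The link between integrability and the charges of the cubic term is familiar from group manifolds and cosets \cite{SSTV,KS}, and the bigrading of forms is Gualtieri's \cite{Gu3}. The generators themselves are those of \cite{HZ2}.

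The article is arranged as follows. Sections \ref{sec:susy}, \ref{sec:geometry} and \ref{sec:sheaves} fix our conventions for SUSY vertex algebras, generalized geometry and the sheaf $\Uch(E)$. In section \ref{sec:spinors} we extract from the pure spinors the one identity that we need. Section \ref{sec:main} contains the criterion and the proof of the theorem, and section \ref{sec:discussion} comments on the hypotheses. The rules of the $\lambda$-bracket are listed in Appendix \ref{sec:rules}.

\section{Preliminaries on SUSY vertex algebras}\label{sec:susy}
We work in components, following \cite{Kac,HK}. In a vertex superalgebra we write $[a_\lambda b]=\sum_{m\ge0}\frac{\lambda^m}{m!}a_{(m)}b$ and $ab=a_{(-1)}b$. Longer products are nested from the right, so that $abc=a(bc)$. We say that $a$ and $b$ \emph{commute} if $[a_\lambda b]=0$.

\begin{defn}
A \emph{SUSY vertex algebra} is a vertex superalgebra $V$ with an odd derivation $S$ of all the products $a_{(m)}b$ such that $S^2=T$. Its \emph{$\Lambda$-bracket} is
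\[
[a_\Lambda b]=[Sa_\lambda b]+\chi[a_\lambda b],
\]
where $\chi$ is an odd variable. We call $V$ \emph{graded} if $V=\bigoplus_{\Delta\in\frac12\mathbb{Z}_{\ge0}}V_\Delta$, with $SV_\Delta\subset V_{\Delta+1/2}$ and $(V_\Delta)_{(m)}V_{\Delta'}\subset V_{\Delta+\Delta'-m-1}$. The number $\Delta$ is the \emph{weight}.
\end{defn}

\begin{defn}
An even vector $J$ and an odd vector $H$ \emph{generate an $N=2$ algebra of central charge $c$} if
\begin{equation}\label{eq:n2}
\begin{aligned}
{[J_\Lambda J]}&=-\Bigl(H+\frac c3\lambda\chi\Bigr),\\
[H_\Lambda J]&=(2T+2\lambda+\chi S)J,\\
[H_\Lambda H]&=(2T+3\lambda+\chi S)H+\frac c3\lambda^2\chi .
\end{aligned}
\end{equation}
\end{defn}
With $J=ij$ and $c=3k$, these are the six identities
\begin{align}
[Sj_\lambda j]&=H, & [j_\lambda j]&=k\lambda, \label{eq:jj}\\
[SH_\lambda j]&=2(T+\lambda)j, & [H_\lambda j]&=Sj, \label{eq:Hj}\\
[SH_\lambda H]&=(2T+3\lambda)H, & [H_\lambda H]&=SH+k\lambda^2. \label{eq:HH}
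\end{align}

\section{Preliminaries in geometry}\label{sec:geometry}
The references for this section are \cite{Gu1,Gu2}. Let $M$ be a manifold of dimension $2n$ with an exact Courant algebroid. After a choice of splitting, its complexification is $E=(T_M\oplus T_M^*)\otimes\mathbb{C}$, with anchor $\pi(X+\xi)=X$ and
\[
\begin{aligned}
\langle X+\xi,Y+\xi'\rangle&=\tfrac12(\iota_X\xi'+\iota_Y\xi),\\
[X+\xi,Y+\xi']&=[X,Y]+\lie_X\xi'-\iota_Y(d\xi+\iota_Xh).
\end{aligned}
\]
Here $h$ is a real closed three-form, the flux. For sections of $E$ we have
\begin{equation}\label{eq:courant}
[a,b]+[b,a]=2d\langle a,b\rangle,\qquad
\pi(a)\langle b,b'\rangle=\langle[a,b],b'\rangle+\langle b,[a,b']\rangle .
\end{equation}

Complex differential forms are a Clifford module for $E$ under $(X+\xi)\cdot\sigma=\iota_X\sigma+\xi\wedge\sigma$. Put $d_h=d+h\wedge{}$. For $a=X+\xi$, Cartan's formula gives
\[
\cL_a\sigma:=d_h(a\cdot\sigma)+a\cdot d_h\sigma=\lie_X\sigma+(d\xi+\iota_Xh)\wedge\sigma .
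\]
Hence, for a function $f$ and a section $b$ of $E$, we have the operator identities\footnote{The sign of $h$ in the bracket is the one for which \eqref{eq:derived} holds. This derived bracket convention is also the one used in the proofs of \cite{HZ2}.}
\begin{equation}\label{eq:derived}
[\cL_a,f]=\pi(a)f,\qquad [\cL_a,b\,\cdot\,]=[a,b]\,\cdot\, .
\end{equation}
The Mukai pairing is $(\sigma,\tau)=[\sigma^\top\wedge\tau]_{\mathrm{top}}$, where $\top$ reverses the order of factors. It satisfies
\begin{equation}\label{eq:mukai}
(a\cdot\sigma,\tau)=(\sigma,a\cdot\tau),\qquad(\sigma,\tau)=(-1)^n(\tau,\sigma).
\end{equation}
The forms annihilated by a maximal isotropic subbundle of $E$ make up a line bundle. Its nowhere vanishing sections are the \emph{pure spinors} of the subbundle.

A \emph{generalized complex structure} is a real orthogonal endomorphism $\cJ$ of $E$, with $\cJ^2=-1$, whose $i$-eigenbundle is involutive. This eigenbundle is maximal isotropic, and $(\rho,\bar\rho)$ vanishes nowhere for each of its pure spinors $\rho$.

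\begin{defn}
Two commuting generalized complex structures $\cJ_1,\cJ_2$ form a \emph{generalized K\"ahler structure} if $\langle-\cJ_1\cJ_2\,\cdot\,,\cdot\,\rangle$ is positive definite on real vectors. We call $M$ a \emph{generalized Calabi-Yau metric manifold} if, in addition, their $i$-eigenbundles $L_1,L_2$ have global $d_h$-closed pure spinors $\rho_1,\rho_2$ such that $(\rho_1,\bar\rho_1)$ is a constant multiple of $(\rho_2,\bar\rho_2)$.
\end{defn}

We fix such a manifold from now on. Put $L^+=L_1\cap L_2$ and $L^-=L_1\cap\overline{L_2}$. These bundles are isotropic and involutive of rank $n$, and
\[
L_1=L^+\oplus L^-,\qquad L_2=L^+\oplus\overline{L^-}.
\]
The bundle $E$ is the orthogonal sum of $C_+$ and $C_-$, where $C_\pm=L^\pm\oplus\overline{L^\pm}$, and the pairing identifies $\overline{L^\pm}$ with the dual of $L^\pm$. We assign \emph{charges} to the four summands:
\begin{equation}\label{eq:charges}
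\overline{L^+}:(1,0),\qquad L^+:(-1,0),\qquad \overline{L^-}:(0,1),\qquad L^-:(0,-1).
\end{equation}
The bundle of forms is the direct sum of the pieces $\wedge^r\overline{L^+}\cdot\wedge^s\overline{L^-}\cdot\rho_1$. Clifford multiplication by each summand of $E$ shifts the bidegree $(r,s)$ by its charge.

Choose arbitrary local frames $\{e^\pm_\alpha\}$ of $L^\pm$, and let $\{e_\pm^\alpha\}$ be the frames of $\overline{L^\pm}$ with $\langle e^\alpha_\pm,e^\pm_\beta\rangle=\delta^\alpha_\beta$. Together these $4n$ sections form a frame $\{x_A\}$ of $E$. The dual frame $\{x^A\}$ is a permutation of it, and $x^A$ and $x_A$ have opposite charges. Summing over repeated indices, we write
\[
[x_A,x_B]=F_{ABC}\,x^C,\qquad F_{ABC}=\langle[x_A,x_B],x_C\rangle .
\]
The pairings $\langle x_A,x_B\rangle$ are constant, so $F_{ABC}$ is totally antisymmetric by \eqref{eq:courant}. Moreover
\begin{equation}\label{eq:integrable}
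F_{ABC}=0\quad\text{unless two of $x_A,x_B,x_C$ have opposite charges.}
\end{equation}
Indeed, if no two have opposite charges, then all three lie in one of $L_1$, $L_2$, $\overline{L_1}$, $\overline{L_2}$, and these bundles are isotropic and involutive.

\section{Sheaves of vertex algebras}\label{sec:sheaves}
We use the following standard description of the twisted chiral de Rham complex.

\begin{prop}[\cite{MSV,He1}]\label{prop:sheaf}
There is a sheaf $\Uch(E)$ of graded SUSY vertex algebras generated by the functions $f$, even of weight $0$, and the sections $a$ of $E$, odd of weight $\frac12$, with the following relations. The function $1$ is the vacuum, the normally ordered products $ff'$ and $fa$ are the usual ones, $Sf=df$, and
\begin{equation}\label{eq:relations}
[a_\lambda b]=2\langle a,b\rangle,\qquad[Sa_\lambda b]=[a,b],\qquad[Sa_\lambda f]=\pi(a)f .
\end{equation}
\end{prop}

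On a coordinate ball $h$ is exact, and $\Uch(E)$ is the smooth $bc$-$\beta\gamma$ system. That system has a Virasoro vector $\nu$ for which $\nu_{(1)}$ is the weight operator; see \cite{BHS} or \cite[\S3.1]{He2}. We record three elementary consequences of this description.

\begin{enumerate}
\item[(a)] \emph{$T$ is injective in positive weight.} If $Tv=0$, then $v$ commutes with $\nu$ by \eqref{eq:sesqui} and \eqref{eq:skew}, so $\nu_{(1)}v=0$.
\item[(b)] \emph{Functions commute with functions and with sections of $E$}, since there are no negative weights. By \eqref{eq:qcomm}, the operators of left multiplication by functions and by the $x_A$ therefore supercommute. Thus the factors of a monomial such as $fx^Ax^Bx^C$ can be reordered as in an exterior algebra.
\item[(c)] \emph{If $df=\sum g_m\,df_m$, then $Tf=\sum g_m\,Tf_m$.} Applying $S$ gives this identity with the extra term $\sum(dg_m)(df_m)$. Functions and one-forms all commute, so the product of two one-forms depends only on their wedge product. The extra term vanishes because $\sum dg_m\wedge df_m=d^2f=0$.
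\end{enumerate}

\section{Closed spinors as parallel volume forms}\label{sec:spinors}
The form $e^1_+\cdots e^n_+\cdot\rho_1$ vanishes nowhere and is annihilated by $\overline{L^+}\oplus L^-=\overline{L_2}$. In the same way $e^1_-\cdots e^n_-\cdot\rho_1$ is a pure spinor of $L_2$. Hence there are unique nowhere vanishing global sections $\zeta^\pm$ of $\det\overline{L^\pm}$ such that
\begin{equation}\label{eq:zeta}
\zeta^+\cdot\rho_1=\bar\rho_2,\qquad\zeta^-\cdot\rho_1=\rho_2 .
\end{equation}
Locally we define functions $\eta^\pm$ and sections $w^\pm$ of $E$ by
\begin{equation}\label{eq:w}
\zeta^\pm=\exp(\eta^\pm)\,e^1_\pm\wedge\dots\wedge e^n_\pm,\qquad
w^\pm=\tfrac12[e^\alpha_\pm,e_\alpha^\pm]+d\eta^\pm .
\end{equation}

\begin{lem}\label{lem:closed}
The form $\zeta^+\cdot\zeta^-\cdot\rho_1$ is a nonzero constant multiple of $\bar\rho_1$. In particular $\rho_1$, $\zeta^+\cdot\rho_1$, $\zeta^-\cdot\rho_1$ and $\zeta^+\cdot\zeta^-\cdot\rho_1$ are all $d_h$-closed.
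\end{lem}
\begin{proof}
This form is a pure spinor of $\overline{L_1}$, so it equals $f\bar\rho_1$ for a nowhere vanishing function $f$. By \eqref{eq:mukai} and \eqref{eq:zeta},
\[
f\,(\rho_1,\bar\rho_1)=(\rho_1,\zeta^+\cdot\rho_2)=\pm(\zeta^+\cdot\rho_1,\rho_2)=\pm(\rho_2,\bar\rho_2),
\]
with signs depending only on $n$. Thus $f$ is constant.
\end{proof}

\begin{lem}\label{lem:w}
The section $w^\pm$ lies in $C_\pm$.
\end{lem}
\begin{proof}
Let $a$ be one of the $x_A$. By the antisymmetry of $F_{ABC}$,
\begin{equation}\label{eq:theta}
2\langle a,w^\pm\rangle=\pi(a)\eta^\pm+\langle[a,e^\alpha_\pm],e_\alpha^\pm\rangle .
\end{equation}
Suppose that $a$ lies in $C_-$. Take $\sigma=\rho_1$ if $a\in L^-$, and $\sigma=\zeta^-\cdot\rho_1$ if $a\in\overline{L^-}$. Both $\sigma$ and $\zeta^+\cdot\sigma$ are annihilated by $a$, and both are closed by Lemma \ref{lem:closed}. So $\cL_a$ kills both, and \eqref{eq:derived} gives
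\[
0=\cL_a(\zeta^+\cdot\sigma)=\bigl(\pi(a)\eta^+\bigr)\,\zeta^+\cdot\sigma
+\exp(\eta^+)\sum_\alpha e^1_+\cdots[a,e^\alpha_+]\cdots e^n_+\cdot\sigma .
\]
Take the component with the bidegree of $\zeta^+\cdot\sigma$. This replaces $[a,e^\alpha_+]$ by its part in $\overline{L^+}$, which is $\langle[a,e^\alpha_+],e^+_\beta\rangle e^\beta_+$, and only $\beta=\alpha$ contributes. By \eqref{eq:theta} we obtain $2\langle a,w^+\rangle\,\zeta^+\cdot\sigma=0$. Hence $w^+$ is orthogonal to $C_-$. Exchanging $+$ and $-$ proves the claim for $w^-$.
\end{proof}

The next two remarks compare our notation with that of \cite{HZ2}. The proof of Theorem \ref{thm:main} does not use them.

\begin{rem}\label{rem:same}
In \cite{HZ2} one defines $\zeta_m\in\det\overline{L_m}$ by $\bar\rho_m=\zeta_m\cdot\rho_m$, for $m=1,2$. The functions $\eta^\pm$ used there are such that $\zeta_1$ and $\zeta_2$ have coefficients $\exp(\eta^++\eta^-)$ and $\exp(\eta^+-\eta^-)$. Ours have this property up to constant factors. For $\zeta_1$ this is Lemma \ref{lem:closed}. For $\zeta_2$ it follows from \eqref{eq:zeta}, because $\exp(-\eta^-)\,e^-_1\cdots e^-_n\cdot\rho_2=\pm2^n\rho_1$. So the two choices of $\eta^\pm$ differ by constants, and they give the same sections $J^\pm$ and $H^\pm$ below.
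\end{rem}

\begin{rem}
The bihermitian description of $\zeta^\pm$ found in \cite{HZ2} is also quickly recovered. The anchor identifies $L^\pm$ with the $(1,0)$-vectors of a Hermitian structure $(g,I_\pm)$. For $a\in C_\mp$ and $b\in C_\pm$, the $C_\pm$-component of $[a,b]$ is the Bismut derivative of $b$ along $\pi(a)$ \cite{Hi}. By \eqref{eq:theta}, Lemma \ref{lem:w} thus says that $\zeta^\pm$ is parallel.

Define the dilaton $\Phi$ by $\mu:=(\rho_1,\bar\rho_1)=\mathrm{const}\cdot e^{-2\Phi}\vol_g$, and let $e^\pm_\beta$ lift the coordinate fields $\partial_\beta$ of an $I_\pm$-holomorphic chart. Then $[e^\pm_\alpha,e^\pm_\beta]=0$. For $a=e^\pm_\beta$ we have $\cL_a\rho_1=0$, and $\rho_1$ pairs only with forms of bidegree $(n,n)$. Expanding $\cL_a\bar\rho_1$ as in the last proof, we find
\[
\lie_{\partial_\beta}\mu=(\rho_1,\cL_a\bar\rho_1)=2\langle a,w^++w^-\rangle\mu=(\partial_\beta\eta^\pm)\,\mu .
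\]
That is, $\partial_\beta\eta^\pm=\partial_\beta(\log\sqrt{\det g}-2\Phi)$. Lemma \ref{lem:closed} and the conjugate of \eqref{eq:zeta} show that $\zeta^\pm$ has constant norm, so $\eta^\pm+\overline{\eta^\pm}-\log\sqrt{\det g}$ is constant. Hence $\partial_\beta(\overline{\eta^\pm}-2\Phi)=0$. This is the formula $\eta^\pm=\varphi^\pm+2\Phi$ of \cite{HZ2}, with $\varphi^\pm$ holomorphic.
\end{rem}

\section{The $N=2,2$ superconformal structure}\label{sec:main}
We first define the two currents, then give the criterion for a current to generate an $N=2$ algebra, and finally prove the theorem. The first lemma is the analog of \cite[Lem.~5.1]{HZ1}.

\begin{lem}\label{lem:global}
The expressions $j^\pm=\frac12e^\alpha_\pm e_\alpha^\pm+T\eta^\pm$ define global sections of $\Uch(E)$.
\end{lem}
\begin{proof}
We omit the label $\pm$. Another pair of dual frames has the form $\tilde e^\alpha=u^\alpha_\beta e^\beta$, $\tilde e_\alpha=v_\alpha^\beta e_\beta$ with $v=u^{-1}$, and then $\tilde\eta=\eta-\log\det u$. By \eqref{eq:qassoc} and \eqref{eq:qcomm},
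\[
\tilde e^\alpha\tilde e_\alpha=e^\beta(u^\alpha_\beta\tilde e_\alpha)+2v^\beta_\alpha\,Tu^\alpha_\beta
=e^\beta e_\beta+2T\log\det u .
\]
The last step is (c) of section \ref{sec:sheaves}, applied to $d\log\det u=v^\beta_\alpha\,du^\alpha_\beta$. The two corrections to $j$ cancel.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $V$ be a graded SUSY vertex algebra such that $T$ is injective on $V_1$. Let $j\in V_1$ be even, put $q=j_{(0)}$, and suppose that
\[
[j_\lambda j]=k\lambda\quad(k\in\mathbb{C}),\qquad q^2Sj=Sj .
\]
Then $J=ij$ and $H=-qSj$ generate an $N=2$ algebra of central charge $3k$.
\end{prop}
\begin{proof}
Put $G_\pm=\frac12(H\mp Sj)$. Since $qH=-Sj$, we have
\[
qG_\pm=\pm G_\pm,\qquad H=G_++G_-,\qquad Sj=G_--G_+ .
\]
We verify \eqref{eq:jj}--\eqref{eq:HH} in four steps.
\begin{enumerate}
\item \textbf{Brackets with $j$.}
By weight, $j_{(m)}Sj=0$ for $m\ge2$, so skew-symmetry gives $(Sj)_{(1)}j=j_{(1)}Sj$. Applying $S$ to $j_{(1)}j=k$ then shows that $2j_{(1)}Sj=0$. Thus $[j_\lambda Sj]=-H$. Applying the derivation $q$, which kills $j$, we get $[j_\lambda H]=-Sj$. Therefore
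\begin{equation}\label{eq:jG}
[j_\lambda G_\pm]=\pm G_\pm,\qquad[G_\pm{}_\lambda j]=\mp G_\pm .
\end{equation}
This proves \eqref{eq:jj} and the second identity of \eqref{eq:Hj}.

\item \textbf{Sorting $S^2=T$ by charge.}
Let $Q_\pm=(G_\pm)_{(0)}$ and $R=S-Q_+-Q_-$. By \eqref{eq:zero} we have $[q,Q_\pm]=\pm Q_\pm$ and $[q,S]=-(Sj)_{(0)}=Q_+-Q_-$. So $[q,R]=0$. With brackets denoting supercommutators,
\[
T=Q_+^2+[Q_+,R]+\bigl([Q_+,Q_-]+R^2\bigr)+[Q_-,R]+Q_-^2 .
\]
The five terms on the right have eigenvalues $2,1,0,-1,-2$ under $[q,\,\cdot\,]$, whereas $[q,T]=0$. Hence $Q_\pm^2=0$ and $[Q_\pm,R]=0$.

By \eqref{eq:jG}, $Q_\pm j=\mp G_\pm$ and $Rj=0$. Evaluating the two operator identities on $j$ gives $Q_\pm G_\pm=0$ and $RG_\pm=0$. We conclude that
\begin{equation}\label{eq:key}
[G_\pm{}_\lambda G_\pm]=0,\qquad H_{(0)}Sj=Tj .
\end{equation}
The first equation results from applying $Q_\pm$ to $[j_\lambda G_\pm]=\pm G_\pm$. The second is $RSj=0$, since $R=S-H_{(0)}$.

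\item \textbf{Brackets of the supercurrents.}
The first equation of \eqref{eq:key} implies
\begin{equation}\label{eq:flip}
[H_\lambda H]=-[Sj_\lambda Sj],\qquad[H_\lambda Sj]=-[Sj_\lambda H].
\end{equation}
Applying $S$ to $[j_\lambda Sj]=-H$ gives $[Sj_\lambda Sj]+k\lambda^2=-SH$. The second identity of \eqref{eq:HH} follows.

By weight, $P(\lambda)=[H_\lambda Sj]$ has the form $P_0+\lambda P_1+\lambda^2P_2$, with $P_1\in V_1$. Skew-symmetry and \eqref{eq:flip} give $P(\lambda)=-P(-\lambda-T)$. Thus $P_2=0$ and $TP_1=2P_0$. Now $P_0=Tj$ by \eqref{eq:key}, and $T$ is injective on $V_1$, so
\begin{equation}\label{eq:HSj}
[H_\lambda Sj]=(T+2\lambda)j .
\end{equation}

\item \textbf{Brackets with $SH$.}
Applying $S$ to $[H_\lambda j]=Sj$ and to \eqref{eq:HSj}, we obtain
\[
\begin{aligned}
{[SH_\lambda j]}&=Tj+[H_\lambda Sj]=2(T+\lambda)j,\\
[SH_\lambda Sj]&=(T+2\lambda)Sj+[H_\lambda Tj]=(2T+3\lambda)Sj .
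\end{aligned}
\]
The first line completes \eqref{eq:Hj}. By skew-symmetry it reads $[j_\lambda SH]=2\lambda j$, so $qSH=0$. Applying $-q$ to the second line now gives the first identity of \eqref{eq:HH}.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}[{Heluani-Zabzine \cite[Thm.~2]{HZ2}}]\label{thm:main}
Let $(M,\cJ_1,\cJ_2)$ be a generalized Calabi-Yau metric manifold, and put $\cJ_\pm=\frac12(\cJ_1\pm\cJ_2)$. The expressions
\[
J^\pm=\frac i2e^\alpha_\pm e^\pm_\alpha+iT\eta^\pm
\]
and
\begin{multline}\label{eq:H}
H^\pm=\frac14\Bigl(e^\alpha_\pm e_\beta^\pm[e_\alpha^\pm,e^\beta_\pm]-e^\alpha_\pm e^\beta_\pm[e_\alpha^\pm,e_\beta^\pm]
+e_\alpha^\pm e^\beta_\pm[e^\alpha_\pm,e_\beta^\pm]-e_\alpha^\pm e_\beta^\pm[e^\alpha_\pm,e^\beta_\pm]\Bigr)\\
+\frac12\bigl(e^\alpha_\pm Se_\alpha^\pm+e_\alpha^\pm Se^\alpha_\pm\bigr)
-\frac i2T\cJ_\pm[e^\alpha_\pm,e_\alpha^\pm]-iT\cJ_\pm d\eta^\pm
\end{multline}
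define global sections of $\Uch(E)$. Each pair $(J^\pm,H^\pm)$ satisfies the $N=2$ relations \eqref{eq:n2} with $c=\frac32\dim M$, and
\[
[J^\pm{}_\Lambda J^\mp]=[H^\pm{}_\Lambda J^\mp]=[H^\pm{}_\Lambda H^\mp]=0 .
\]
\end{thm}
\begin{proof}
We have $J^\pm=ij^\pm$. Put $q^\pm=j^\pm_{(0)}$ and \emph{define} $H^\pm=-q^\pm Sj^\pm$; formula \eqref{eq:H} is checked in the last step. These sections are global by Lemma \ref{lem:global}, so we may work on a coordinate ball where the frames exist. When only one sector is involved we drop the label $\pm$ from $j$, $q$, $H$, $w$ and the frames $e$. The indices $A,B,C,D$ always run over the whole frame of $E$.
\begin{enumerate}
\item \textbf{The two currents.}
The current $j$ commutes with functions. For a section $a$ of $E$, the Wick formula \eqref{eq:wick} gives $[a_\lambda j]=\langle a,e^\alpha\rangle e_\alpha-\langle a,e_\alpha\rangle e^\alpha$. By skew-symmetry,
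\begin{equation}\label{eq:ja}
[j^\pm{}_\lambda a]=i\cJ_\pm a .
\end{equation}
A second use of \eqref{eq:wick} gives
\begin{equation}\label{eq:level}
[j_\lambda j]=\frac12\Bigl(e^\alpha e_\alpha-e^\alpha e_\alpha+2\lambda\langle e^\alpha,e_\alpha\rangle\Bigr)=n\lambda,
\qquad[j^+{}_\lambda j^-]=0 .
\end{equation}
We say that a section $v$ of $\Uch(E)$ has \emph{charge} $(r,s)$ if $q^+v=rv$ and $q^-v=sv$. By \eqref{eq:ja} this extends \eqref{eq:charges}. Charges are preserved by $T$ and add under all products. Functions and the currents $j^\pm$ have charge $(0,0)$.

\item \textbf{The charges of the superpartners.}
By \eqref{eq:qcomm} and \eqref{eq:relations} we have $(Se^\alpha)e_\alpha=e_\alpha Se^\alpha+T[e^\alpha,e_\alpha]$. Hence
\begin{equation}\label{eq:Sj}
Sj=\tfrac12(e_\alpha Se^\alpha-e^\alpha Se_\alpha)+Tw=-\tfrac12(qx^A)Sx_A+Tw .
\end{equation}
To find the charges of $Sx_A$, put
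\[
p_A=Sx_A+\tfrac14F_{ABC}\,x^Bx^C .
\]
Skew-symmetry gives $(x_D)_{(0)}Sx_A=-[x_A,x_D]$, and $(x_D)_{(0)}$ is an odd derivation. Therefore
\[
(x_D)_{(0)}p_A=-F_{ADC}\,x^C+\tfrac12F_{ADC}\,x^C-\tfrac12F_{ABD}\,x^B=0 .
\]
The higher modes of $x_D$ kill $p_A$ by weight. So $p_A$ commutes with the whole frame, and hence with $e^\alpha e_\alpha$. Since $(T\eta^\pm)_{(0)}=0$, it follows that $p_A$ has charge $(0,0)$.

Now express $Sx_A$ in \eqref{eq:Sj} through $p_A$. By antisymmetry and (b) of section \ref{sec:sheaves}, $q(F_{ABC}x^Ax^Bx^C)=3F_{ABC}(qx^A)x^Bx^C$. We obtain
\begin{equation}\label{eq:K}
Sj^\pm=-q^\pm K+Tw^\pm,\qquad K=\tfrac12x^Ap_A-\tfrac1{24}F_{ABC}\,x^Ax^Bx^C .
\end{equation}
The term $x^Ap_A$ has the charge of $x^A$. By \eqref{eq:integrable}, each nonzero cubic term has two factors of opposite charges, and so has the charge of the third. Thus only the four charges \eqref{eq:charges} occur in $K$. The operator $q^+$ kills the parts of charge $(0,\pm1)$, and $q^-$ kills those of charge $(\pm1,0)$. Together with Lemma \ref{lem:w}, this shows that
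\begin{equation}\label{eq:Sjcharges}
\begin{aligned}
&Sj^+\text{ has only the charges }(1,0)\text{ and }(-1,0),\\
&Sj^-\text{ has only the charges }(0,1)\text{ and }(0,-1).
\end{aligned}
\end{equation}
In particular $q^2Sj=Sj$ in each sector. By \eqref{eq:level} and (a) of section \ref{sec:sheaves}, Proposition \ref{prop:criterion} applies. It gives \eqref{eq:n2} with $c=3n=\frac32\dim M$.

\item \textbf{The sectors commute.}
Applying $S$ to $[j^+{}_\lambda j^-]=0$ gives
\[
[Sj^+{}_\lambda j^-]+[j^+{}_\lambda Sj^-]=0 .
\]
By \eqref{eq:Sjcharges} the two terms have no charge in common, so both vanish. Applying $S$ to the second one gives $[Sj^+{}_\lambda Sj^-]=-[j^+{}_\lambda Tj^-]=0$. Hence the vertex subalgebra generated by $j^+,Sj^+$ commutes with the one generated by $j^-,Sj^-$. These subalgebras are stable under $S$ and contain $H^+$ and $H^-$ respectively. So all the mixed $\Lambda$-brackets vanish.

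\item \textbf{The formula for $H^\pm$.}
From $qp_A=0$ we get
\[
qSx_A=-\tfrac12F_{ABC}(qx^B)x^C=-\tfrac12(qx^B)[x_A,x_B].
\]
Applying $-q$ to \eqref{eq:Sj} therefore gives
\[
H=-\tfrac14(qx^A)(qx^B)[x_A,x_B]+\tfrac12(q^2x^A)Sx_A-Tqw .
\]
Here $qx^A=e^\alpha$ if $x_A=e_\alpha$, $qx^A=-e_\alpha$ if $x_A=e^\alpha$, and $qx^A=0$ if $x_A$ belongs to the other sector. Finally $q^\pm w^\pm=i\cJ_\pm w^\pm$ by \eqref{eq:ja}. Substituting these values and \eqref{eq:w} gives \eqref{eq:H} term by term.\qedhere
\end{enumerate}
\end{proof}

\section{Discussion}\label{sec:discussion}
Formula \eqref{eq:K} separates the two hypotheses of the theorem. The generalized K\"ahler condition controls the charges of $K$. The pure spinors supply the sections $\zeta^\pm$ and control the charges of $Tw^\pm$. The $C_\mp$-component of $w^\pm$ is, up to normalization, the Bismut connection form of $\zeta^\pm$, and Lemma \ref{lem:w} says that it vanishes.

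A direct expansion of $[H^\pm{}_\Lambda H^\pm]$ produces derivatives and quadratic expressions in the $F_{ABC}$, which must be cancelled by curvature and Bianchi identities. None of these expressions appears above. Their cancellation is forced by the existence of a derivation $S$ with $S^2=T$. Since Proposition \ref{prop:criterion} does not refer to geometry, it may also shorten other constructions of $N=2$ structures, such as the one for string algebroids in \cite{ADG}. We have not carried this out here.

\appendix
\section{Rules of the $\lambda$-bracket}\label{sec:rules}
The following identities hold in every vertex superalgebra \cite{Kac}. The sign $(-1)^{ab}$ is $-1$ when $a$ and $b$ are both odd, and $1$ otherwise.
\begin{itemize}
\item Sesquilinearity and skew-symmetry:
\begin{gather}
[Ta_\lambda b]=-\lambda[a_\lambda b],\qquad[a_\lambda Tb]=(\lambda+T)[a_\lambda b],\label{eq:sesqui}\\
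[b_\lambda a]=-(-1)^{ab}[a_{-\lambda-T}b].\label{eq:skew}
\end{gather}
\item The zero mode $a_{(0)}$ is a derivation of all products and commutes with $T$. For any derivation $D$,
\begin{equation}\label{eq:zero}
[D,a_{(0)}]=(Da)_{(0)} .
\end{equation}
\item Quasi-commutativity, where $c$ may be the vacuum:
\begin{equation}\label{eq:qcomm}
a(bc)-(-1)^{ab}b(ac)=\Bigl(\int_{-T}^0[a_\lambda b]\,d\lambda\Bigr)c .
\end{equation}
\item Quasi-associativity, where $a_{(-2)}=(Ta)_{(-1)}$:
\begin{equation}\label{eq:qassoc}
(ab)c-a(bc)=\sum_{m\ge0}\bigl(a_{(-m-2)}b_{(m)}c+(-1)^{ab}b_{(-m-2)}a_{(m)}c\bigr).
\end{equation}
\item The Wick formula:
\begin{equation}\label{eq:wick}
[a_\lambda bc]=[a_\lambda b]c+(-1)^{ab}b[a_\lambda c]+\int_0^\lambda[[a_\lambda b]_\gamma c]\,d\gamma .
\end{equation}
\item The vectors commuting with a given set form a vertex subalgebra. A set of vectors which all commute, each also with itself, generates a supercommutative associative algebra.
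\end{itemize}

\end{document}
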